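\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4}
\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newtheorem{Ex}[De]{Example}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\X}{{\cal X}}
\newcommand{\OO}{{\cal O}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\centerline{\large\bf Realization of Lie--Rinehart Algebras and of the}
\centerline{\large\bf Canonical Class by Associative Algebras}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} {\footnotesize An associative algebra has a center $A$, a
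Lie--Rinehart algebra $L$ of outer derivations and a canonical class in the
triple cohomology group $H^3(A,L,A)$. In characteristic zero we show that such
data come from an associative algebra if and only if they come from a homotopy
Gerstenhaber algebra with no negative cohomology. It follows that every
Lie--Rinehart algebra occurs, together with every class of Rinehart cohomology,
and that all classes occur when $L$ is flat. We also find classes which never
occur, and a monomial algebra of dimension seven with nonzero canonical class.}

{\it A. M. S. Subject Class.: 16E40, 16W25, 17B56, 18G50.}

\section{Introduction}

Fix a field $K$ and an associative $K$-algebra $S$. The center $A$ of $S$ and the
Lie algebra $L=H^1(S,S)$ of outer derivations act on each other, and $L$ becomes
a Lie--Rinehart algebra over $A$ \cite{Ri}, \cite{Hu}. As a rule $L$ is not
projective over $A$. Casas, Ladra and Pirashvili \cite{CLP} developed the triple
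cohomology $H^*(A,L,-)$, which is suited to this case, and attached to $S$ its
{\it canonical class}
$$o(S)\in H^3(A,L,A).$$
They give no algebra for which this class is nonzero, and we know of none in the
literature. The basic problem about the invariant is to decide which data
$(A,L,\xi)$, with $\xi\in H^3(A,L,A)$, come from an associative algebra.

The classical models are the theorems of Eilenberg and Mac Lane \cite{EM} for
groups, of Hochschild \cite{Ho} for Lie algebras and of Mac Lane \cite{ML} for
rings, which realize third cohomology classes as obstructions of kernels. There
one prescribes only a homomorphism into the outer symmetries. Here the whole of
$H^1(S,S)$ is prescribed, as in Matumoto's theorem that each group is an outer
automorphism group \cite{Ma}, and so are the center and the class.

Let $K$ have characteristic zero. Our main result, Theorem \ref{main}, says that
{\it $(A,L,\xi)$ comes from an associative algebra if and only if it comes from a
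homotopy Gerstenhaber algebra with no cohomology in negative degrees}. So the
only constraints are those imposed by Deligne's conjecture. From this we deduce
in Theorem \ref{occur} that $(A,L,\xi)$ comes from an associative algebra in each
of the following cases:
\begin{itemize}
\item $A$ and $L$ are arbitrary and $\xi$ comes from Rinehart cohomology;
\item $L$ is flat over $A$ and $\xi$ is arbitrary;
\item $A$ is regular noetherian, $L$ is finitely generated and reflexive, and
$\xi$ is arbitrary.
\end{itemize}
In particular every Lie--Rinehart algebra is the first Hochschild cohomology of
an algebra with the given center, and every de Rham class of degree three on a
smooth affine variety is a canonical class. Some canonical classes do not come
from Rinehart cohomology, so the theory of \cite{CLP} is really needed. On the
other hand the analogue of the Eilenberg--Mac Lane theorem is false in general:
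over every domain which is not a field there are classes which never occur
(Theorem \ref{never}).

The proof passes through operads with multiplication \cite{GV}. In Section 3,
over any field, we turn such an operad into an algebra with the same invariants.
In Section 4 we build the operad from the Amitsur complex of an algebra in a
monoidal category of twisted complexes. The formality of the little discs operad
\cite{Ta} is used in the form given by Dolgushev, Tamarkin and Tsygan \cite{DTT},
from whom we also take the coalgebra $\Xi$ of Section 2. The idea of viewing
Hochschild cohomology as the self-extensions of a monoidal unit goes back to
\cite{Sc} and \cite{KT}. The algebras which we construct are very large, and we
do not decide which data come from finitely generated algebras.

\section{Preliminaries on crossed extensions}

Tensor products are over $K$ unless otherwise indicated. Associative and
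commutative algebras have units. No unit is assumed in brace algebras or in
homotopy Gerstenhaber algebras.

\subsection{Definitions}

A {\it crossed module} over a commutative algebra $A$ is an $A$-linear map
$\partial:R\to P$, where $P$ is a Lie--Rinehart algebra and $R$ is a
Lie--Rinehart module over $P$, such that
$$\partial(x(r))=[x,\partial r],\qquad (\partial r)(s)+(\partial s)(r)=0,\qquad
(\partial r)(a)=0$$
for $x\in P$, $r,s\in R$, $a\in A$. We put $[r,s]=(\partial r)(s)$. A
{\it crossed extension} of $L$ by $A$ is a crossed module $\X$ with kernel $A$ and
cokernel $L$, inducing on $A$ the action by the anchor.

We use the following results of \cite[Theorem 3.1, Lemma 4.1]{CLP}. The group
$H^3(A,L,A)$ is in natural bijection with the set of connected components of the
category of crossed extensions of $L$ by $A$. There is a map
$\alpha^3:H^3_{Rin}(L,A)\to H^3(A,L,A)$, bijective for projective $L$. A free
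Lie--Rinehart algebra is free over $A$, and its Rinehart cohomology vanishes
above degree one. By pulling back, every class is represented by a crossed
extension with $P$ free.

\begin{De}{\rm A {\it datum} $(A,L,\xi)$ consists of a commutative algebra $A$, a
Lie--Rinehart algebra $L$ over $A$ and a class $\xi\in H^3(A,L,A)$. The datum of
an associative algebra $S$ is $(Z(S),H^1(S,S),o(S))$, where $o(S)$ is the class
of $\X_S=(\ad:S\to\Der(S))$. A datum isomorphic to one of these is
{\it realizable}.}
\end{De}

\subsection{Weak morphisms}

Let $\X=(R\to P)$ and $\X'=(R'\to P')$ be crossed extensions of $L$ and of $L'$
by $A$. A {\it weak morphism} $\X\to\X'$ consists of a $K$-linear chain map
$\phi$, which is the identity on $A$ and respects the anchors, and of linear maps
$\beta:\Lambda^2P\to R'$ and $\gamma:A\ot P\to R'$ such that
\begin{gather}
\partial\beta(x,y)=[\phi x,\phi y]-\phi[x,y],\qquad
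\beta(x,\partial r)=(\phi x)(\phi r)-\phi(x(r)),\label{w1}\\
\partial\gamma(a,x)=a\phi x-\phi(ax),\qquad
\gamma(a,\partial r)=a\phi r-\phi(ar),\label{w2}\\
\textstyle\sum_{\rm cyclic}\big((\phi x)\beta(y,z)-\beta([x,y],z)\big)=0,
\label{w3}\\
a\gamma(b,x)-\gamma(ab,x)+\gamma(a,bx)=0,\label{w4}\\
\beta(x,ay)+(\phi x)\gamma(a,y)=a\beta(x,y)+\gamma(a,[x,y])+\gamma(x(a),y).
\label{w5}
\end{gather}
It induces a morphism $L\to L'$ of Lie--Rinehart algebras.

\begin{Le}\label{weak} If there is a weak morphism $\X\to\X'$, then the class of
$\X$ is the pullback of the class of $\X'$.
\end{Le}

{\it Proof}. We use the butterfly construction, as in \cite{No}. On
$P''=R'\oplus P$ put
\begin{align*}
a(r',x)&=(ar'+\gamma(a,x),\,ax),\\
[(r',x),(s',y)]&=([r',s']+(\phi x)s'-(\phi y)r'+\beta(x,y),\,[x,y]).
\end{align*}
Equation (\ref{w4}) gives $\gamma(1,x)=0$ and makes $P''$ an $A$-module. The
Jacobi identity follows from (\ref{w1}) and (\ref{w3}), and the Leibniz rule from
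(\ref{w2}) and (\ref{w5}). The maps $(r',x)\mapsto x$ and
$(r',x)\mapsto\partial r'+\phi x$ are morphisms of Lie--Rinehart algebras, through
which $P''$ acts on $R$ and on $R'$. By the second halves of (\ref{w1}) and
(\ref{w2}), the map
$$R'\oplus R\to P'',\qquad (r',r)\mapsto(r'-\phi r,\partial r)$$
is a crossed extension of $L$ by $A$. It maps to both $\X$ and $\X'$. \qed

\subsection{Homotopy Gerstenhaber algebras}\label{ginf}

In this subsection $K$ has characteristic zero. A {\it brace algebra} is a dg
algebra $C$ with operations $x\{z_1,\dots,z_n\}$ of degree $-n$, where
$x\{\,\}=x$, satisfying the identities of \cite{GV}. With the signs of that paper
suppressed, they are
\begin{align}
x\{y_1,\dots,y_m\}\{z_1,\dots,z_n\}&=\textstyle\sum\pm
x\{z_1,\dots,y_1\{\dots\},\dots,y_m\{\dots\},\dots,z_n\},\label{b1}\\
(xy)\{z_1,\dots,z_n\}&=\textstyle\sum\pm
x\{z_1,\dots,z_k\}\,y\{z_{k+1},\dots,z_n\},\label{b2}
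\end{align}
together with the requirement that $x\mapsto(x\{-,\dots,-\})_{n\ge0}$ be a chain
map to the Hochschild complex of $C$. The Hochschild complex
$C^*(B,B)=\prod_n\Hom(B^{\ot n},B)[-n]$ of any dg algebra $B$ is a brace algebra.

A homotopy Gerstenhaber algebra, or $G_\infty$-algebra, is a graded space $V$
with a codifferential on the cofree Koszul dual coalgebra $\BB V$. This coalgebra
is spanned by symmetric products of Lie words $\langle v_1,\dots,v_k\rangle$. On
a product of $r$ words with $n$ letters in all, the structure operations have
degree $3-n-r$, and the components of a coalgebra morphism have degree $2-n-r$.
An {\it $\infty$-morphism} is a morphism of dg coalgebras $\BB V\to\BB V'$. We
need two known facts.

(A) There is a quasi-isomorphism from the operad $G_\infty$ to the operad of
brace algebras \cite{MS}, \cite{Ta}, \cite[Section 2]{DTT}. On $C^*(S,S)$ the
resulting binary operations are the symmetrized cup product and the Gerstenhaber
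bracket. The ternary operations vanish on
\begin{equation}\label{tern}
\langle a,b,x\rangle,\qquad \langle a,x\rangle\langle y\rangle,\qquad
\langle x\rangle\langle y\rangle\langle z\rangle
\end{equation}
when $a,b$ are cocycles of degree $0$ and $x,y,z$ are cocycles of degree $1$.
Indeed, the last operation is zero already in the brace operad. On central
elements and derivations the first two are universal linear combinations of
$ax(b)$, $bx(a)$ and of $x(y(a))$, $y(x(a))$ respectively, and it is shown in
\cite[Section 2]{DTT} that the coefficients are zero.

(B) Every $G_\infty$-algebra admits an $\infty$-quasi-isomorphism to a brace
algebra. This holds because quasi-isomorphic operads have the same homotopy
category of algebras \cite{Hi}, and quasi-isomorphisms have $\infty$-inverses
\cite[Section 10.4]{LV}.

For a crossed extension $\X=(R\to P)$ put
$$G(\X)=\Sym_A R\ot_A\Lambda_AP,$$
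with $R$ in degree $0$ and $P$ in degree $1$. Extend $\partial$ as a derivation,
and extend the operations $x(a)$, $x(r)$, $[x,y]$ to a bracket by the Leibniz
rule. The axioms of a crossed module say that $G(\X)$ is a dg Gerstenhaber
algebra. Following \cite{DTT}, let $\Xi(\X)\subset\BB G(\X)$ be spanned by the
products of words in each of which at most one letter lies in $R\oplus P$ and the
others lie in $A$. It is a dg subcoalgebra. A morphism $\Xi(\X)\to\BB V$ sends a
monomial with $n$ letters to an element of $V$ of degree at most $2-n$. Its linear
part consists of a map $\phi^A:A\to V$ and a chain map $\phi:(R\to P)\to V$.

\begin{De}{\rm A $G_\infty$-algebra $V$ {\it carries} the datum $(A,L,\xi)$ if,
for some crossed extension $\X$ of class $\xi$, there is a morphism of dg
coalgebras $\Xi(\X)\to\BB V$ such that $\phi$ induces isomorphisms $A\cong H^0V$
and $L\cong H^1V$, and $\phi^A$ induces the same map $A\to H^0V$.}
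\end{De}

\begin{Le}\label{low} Suppose that $V$ is zero in negative degrees and that the
first two operations in {\rm(\ref{tern})} vanish on cocycles. Then a morphism
$\Xi(\X)\to\BB V$ amounts to a multiplicative map $\phi^A$ into the cocycles of
degree zero, a chain map $\phi$ with $(\phi x)(\phi^Aa)=\phi^A(x(a))$, and maps
$\beta,\gamma$ into $V^0$ satisfying {\rm(\ref{w1})--(\ref{w5})}. Here $A$ acts
through $\phi^A$, and the right side of {\rm(\ref{w3})} is replaced by the ternary
bracket $\pm l_3(\phi x,\phi y,\phi z)$.
\end{Le}

{\it Proof}. For reasons of degree, the only nonlinear components are those on
$\langle x\rangle\langle y\rangle$ and $\langle a,x\rangle$ with $x,y\in P$. Up to
sign these are $\beta$ and $\gamma$. The equation attached to a monomial with $n$
letters has degree at most $3-n$, so it is empty for $n\ge4$. For $n\le2$ one gets
the conditions on $\phi^A$ and $\phi$, together with (\ref{w1}) and (\ref{w2}).
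For $n=3$ only the monomials (\ref{tern}) remain, and they give (\ref{w4}),
(\ref{w5}) and (\ref{w3}). The signs in these three equations are forced, since
their images under $\partial$ must follow from (\ref{w1}) and (\ref{w2}). \qed

By (A) and Lemmas \ref{weak} and \ref{low}, the complex $C^*(S,S)$ carries the
datum of $S$, and up to isomorphism it carries no other.

\section{From operads to associative algebras}

In this section the field $K$ is arbitrary.

\subsection{Operads with multiplication}

An {\it operad with multiplication} is a nonsymmetric operad
$\OO=(\OO(n))_{n\ge0}$ of vector spaces with a morphism from the operad of unital
associative algebras. We write its elements as functions $f(y_1,\dots,y_n)$ and
the multiplication as $y_1y_2$. Put
\begin{align*}
Z(\OO)&=\{a\in\OO(0)\mid ay=ya\},\\
\Der(\OO)&=\{w\in\OO(1)\mid w(y_1y_2)=w(y_1)y_2+y_1w(y_2)\}.
\end{align*}
Just as for an algebra, $\X_\OO=(\ad:\OO(0)\to\Der(\OO))$ is a crossed module over
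$Z(\OO)$ with kernel $Z(\OO)$. Its cokernel is denoted by $H^1(\OO)$. Thus $\OO$
has a datum. The endomorphism operad $\Hom(S^{\ot n},S)$ has the datum of $S$.

Let $\lambda$ be an infinite cardinal with $\dim\OO(n)\le\lambda$ for all $n$, and
let $Y$ be a set of cardinality greater than $\lambda$. The free $\OO$-algebra on
$Y$ is
$$F=F(Y)=\bigoplus_m\OO(|m|),$$
where $m$ runs over the words in $Y$. It is an associative algebra graded by the
free monoid on $Y$. We write $s_m$ for the components of $s\in F$.

\subsection{Derivations of the free algebra}

\begin{Le}\label{free} {\rm i)} One has $Z(F)=Z(\OO)$, and the map
$H^1(\OO)\to H^1(F,F)$ is injective.

{\rm ii)} Let $D$ be a derivation of the associative algebra $F$ which preserves
every $\OO$-ideal. Then $D=w+\ad(s)$ with $w\in\Der(\OO)$ and $s\in F$.
\end{Le}

{\it Proof}. i) Let $s\in F$ and $w\in\OO(1)$, and suppose that $w(y)=sy-ys$ for
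a variable $y$ not occurring in $s$. Comparing components gives $s_my=0$ for
$m\ne\emptyset$, so $s_m=0$ on substituting $1$ for $y$. Hence $s\in\OO(0)$ and
$w=\ad(s)$. This proves both assertions.

ii) Every subset of $Y$ of cardinality at most $\lambda$ lies in a subset $Y_1$ of
cardinality $\lambda$ such that $D$ preserves $F(Y_1)$. Fix such a $Y_1$ and a
variable $y\notin Y_1$. Let $W(y)$ be obtained from $D(y)$ by setting to zero all
variables outside $Y_1\cup\{y\}$. For $u\in F(Y_1)$, consider the endomorphism of
the $\OO$-algebra $F$ which fixes $Y_1$, sends $y$ to $u$ and kills the other
variables. Its kernel contains $y-u$, hence also $D(y)-D(u)$. Therefore
$$D(u)=W(u)\qquad\hbox{for all } u\in F(Y_1).$$

Choose distinct $y_1,y_2\in Y_1$ not occurring in $W$. Compare components in
$W(y_1+y_2)=W(y_1)+W(y_2)$. The components of $W$ without $y$ must vanish. So must
those containing $y$ more than once, since they contribute words in both $y_1$ and
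$y_2$ to the left side. Thus $W=\sum W_{m,m'}$, where $W_{m,m'}$ belongs to the
word $mym'$.

Now use $W(y_1y_2)=W(y_1)y_2+y_1W(y_2)$. In the words on the left, $y_1$ and $y_2$
are adjacent. The words in which they are not adjacent give
$$W_{m,m'}(y_1)y_2=0,\qquad W_{\emptyset,m}(y_1)y_2+y_1W_{m,\emptyset}(y_2)=0$$
for nonempty $m,m'$. Put $s_m=W_{m,\emptyset}(1)$. Substituting $1$ for $y_2$, and
then for $y_1$, we obtain
$$W_{m,m'}=0,\qquad W_{\emptyset,m}(y)=-ys_m,\qquad W_{m,\emptyset}(y)=s_my.$$
The word $y_1y_2$ shows that $w=W_{\emptyset,\emptyset}$ lies in $\Der(\OO)$.
Hence $D=w+\ad(s)$ on $F(Y_1)$, where $s=\sum_{m\neq\emptyset}s_m$. By the
argument in i), the pair $(w,s)$ does not change when $Y_1$ is enlarged. So the
formula holds on $F$. \qed

\subsection{The algebra of an operad}

\begin{Th}\label{operad} For every operad with multiplication $\OO$ there are an
associative algebra $S$ and a morphism of crossed modules $\X_\OO\to\X_S$ which is
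bijective on kernels and on cokernels.
\end{Th}

{\it Proof}. Let $M=\bigoplus_JF/J$, where $J$ runs over all $\OO$-ideals of $F$,
including $0$. We regard $M$ as a right $F$-module and put $S=\End_F(M)$. If $e$
is the projection onto $F/0$, then $eSe=F$ and $Se=M$. A central element of $S$
acts on $Se$ as right multiplication by its component in $eSe$. Hence
$Z(S)=Z(F)=Z(\OO)$.

An element $r\in\OO(0)$ acts on $M$ by left multiplication $l_r\in S$. An element
$w\in\Der(\OO)$ acts on each $F/J$. This gives an operator $\nabla_w$ on $M$ with
$\nabla_w(vu)=\nabla_w(v)u+vw(u)$, and $[\nabla_w,-]$ is a derivation of $S$. We
have $[\nabla_w,l_r]=l_{w(r)}$. Moreover $\nabla_{\ad r}-l_r$ is a right
multiplication, so it commutes with $S$. Therefore $r\mapsto l_r$ and
$w\mapsto[\nabla_w,-]$ define a morphism $\X_\OO\to\X_S$.

If $[\nabla_w,-]=\ad(f)$, then $w$ acts on $F$ as $\ad(efe)$. So the morphism is
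injective on cokernels by Lemma \ref{free} i).

Let $\Delta$ be any derivation of $S$. After subtracting an inner derivation we
have $\Delta(e)=0$. Then $\Delta$ restricts to a derivation $D$ of $F$ and to an
operator $\nabla$ on $M$ with $\nabla(vu)=\nabla(v)u+vD(u)$. Take for $v$ the unit
of $F/J$, let $u\in J$, and project to $F/J$. The result is $D(u)\in J$. By Lemma
\ref{free} ii) we may subtract some $[\nabla_w,-]$ and assume that $D=\ad(s)$. Then
$f(v)=\nabla(v)+vs$ is $F$-linear, so $f\in S$. For $g\in S$ and $v\in M$ we have
$\Delta(g)v=\nabla(gv)-g\nabla(v)=[f,g]v$. Thus $\Delta$ is inner. \qed

\section{The main construction}

In this section $K$ has characteristic zero and $C$ is a brace algebra with
$H^i(C)=0$ for $i<0$. We adjoin a unit and put $C^+=K\oplus C$. A brace with at
least one argument is declared to be zero if its head or one of its arguments is
$1$.

\subsection{Twisted complexes}

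The bar construction of the dg algebra $C$ is a dg bialgebra, whose product is
given by the braces \cite{GV}. We call its right dg comodules {\it twisted
complexes}, and we call the comodule maps {\it strict}. Explicitly, a twisted
complex is a complex $X$ with a locally nilpotent map $\theta_X:X\to X\ot C$ of
degree one, such that $d+\theta_X$ makes $\Gamma X=X\ot C^+$ a right dg
$C^+$-module. Each $X$ has an exhaustive increasing filtration whose quotients
have $\theta=0$.

The complexes $\Tw(X,X')=\Hom_{C^+}(\Gamma X,\Gamma X')$ form a dg category. Its
morphisms are matrices over $C^+$, and strict maps have scalar entries. For
composable matrices, $x\{f_1,\dots,f_n\}$ is formed by putting the entries into
the brace and contracting the indices as in the product $f_1\cdots f_n$. The
symbol $\theta^*$ denotes the sum over all strings $\theta,\dots,\theta$,
including the empty one. All such sums are locally finite.

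The tensor product of comodules is given by
$\theta_{X\ot X'}=\theta_X\{\theta_{X'}^*\}+1\ot\theta_{X'}$. By the brace
identities,
$$f\boxtimes X'=f\{\theta_{X'}^*\}$$
extends $-\ot X'$ to a dg functor. It is natural for strict maps of $X'$, and
$(f\boxtimes X')\boxtimes X''=f\boxtimes(X'\ot X'')$.

For $x\in C$ put
$$\tilde x_n(f_1,\dots,f_n)=\textstyle\sum\pm
x\{\theta^*,f_1,\theta^*,\dots,f_n,\theta^*\},\qquad n\ge0.$$
Then $x\mapsto\tilde x$ is a morphism of brace algebras from $C$ to the Hochschild
complex of $\Tw$. Indeed, (\ref{b1}), (\ref{b2}) and the identity for the
differential say that $x\mapsto x\{-,\dots,-\}$ is a brace morphism
$C\to C^*(C^+,C^+)$, and we have composed it with the extension of Hochschild
cochains to twisted complexes \cite{Lo}. Identity (\ref{b1}) also gives
\begin{equation}\label{comm}
\tilde x_n(f_1,\dots,f_n)\boxtimes X'=
\tilde x_n(f_1\boxtimes X',\dots,f_n\boxtimes X').
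\end{equation}

\begin{Le}\label{act} Let $T$ be an algebra in the monoidal category of twisted
complexes and strict maps. Then $\Gamma T$ is a dg algebra containing $T\ot1$ as a
graded subalgebra, and $x\mapsto\tilde x$ induces a brace morphism
$C\to C^*(\Gamma T,\Gamma T)$. These structures are natural in $T$. One has
$\tilde x_0=1\ot x$ and $\tilde x_1(T\ot 1)=0$.
\end{Le}

{\it Proof}. Let $\mu$ be the product of $T$. The map
$b\mapsto\mu\circ(b\boxtimes T)$ identifies $\Gamma T=\Tw(K,T)$ with the dg
subalgebra of all $f\in\Tw(T,T)$ such that $f\mu=\mu(f\boxtimes T)$. The inverse is
evaluation at $1$. A strict map has scalar entries and commutes with $\theta$, so
it can be moved across the arguments of $\tilde x_n$. Together with (\ref{comm}),
this shows that the subalgebra is stable under all $\tilde x_n$. It also gives
naturality. The last two formulas hold because $\theta(1)=0$ and because braces
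vanish on scalars. \qed

\subsection{The Amitsur operad}

Let $\cal D$ be obtained from the category of twisted complexes by inverting the
strict maps $g$ for which $\Gamma g$ is a quasi-isomorphism. By Koszul duality
\cite[Section 6]{Po}, $\Gamma$ identifies $\cal D$ with the derived category of
$C^+$. Thus $\Hom_{\cal D}(X,X')=H^0\Tw(X,X')$. Filtering the other factor, one
sees that the inverted maps are stable under tensor product on either side. Hence
$\cal D$ is a monoidal category. On $\cal D$ the functors $-\boxtimes X'$ and
$-\ot X'$ coincide, since they do so on strict maps. In particular the product on
$H^0\Gamma T=\Hom_{\cal D}(K,T)$ is the convolution product.

If $X$ is concentrated in degree zero, its filtration shows that $H^i\Gamma X=0$
for $i<0$. So $H^0\Gamma$ is left exact on such twisted complexes.

\begin{Le}\label{T} There is a nonzero algebra $T$ as in Lemma {\rm\ref{act}},
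concentrated in degree zero, with the following properties.

{\rm i)} $H^1\Gamma(T\ot X)=0$ for every $X$ concentrated in degree zero.

{\rm ii)} For each cocycle $c\in C^1$ there is $h_c\in T$ with
$\theta(h_c)=1\ot c$.
\end{Le}

{\it Proof}. Start with $I_0=K$. Form $I_{k+1}$ by adding to $I_k$, for each
cocycle $z\in(\Gamma I_k)^1=I_k\ot C^1$, a basis vector $h_z$ of degree zero with
$\theta(h_z)=z$. The union $I$ satisfies $H^1\Gamma I=0$. Filtering $X$, we get
$H^1\Gamma(I\ot X)=0$. Let $T$ be the tensor algebra of $I$ modulo the relation
which identifies $1\in I_0$ with the unit. Then $I\subset T$, which gives ii). The
unit and the product exhibit $T\ot X$ as a retract of $I\ot T\ot X$, which gives
i). \qed

Fix such a $T$ and put
$$\OO(n)=\Hom_{\cal D}(K,T^{\ot n+1})=H^0\Gamma(T^{\ot n+1}).$$
To form $f\circ_ig$, compose $f$ with the map which inserts $g$ into the $i$-th
gap between the factors, and then multiply across the two new junctions. Since $g$
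has source the unit object, this makes sense without any symmetry of $\ot$. The
operad axioms follow from the interchange law and the associativity of $T$. The
elements $1$, $1\ot1$ and $1\ot1\ot1$ are the unit, the identity operation and the
multiplication. So $\OO$ is an operad with multiplication.

For any algebra $T'$ under $T$, insertion into the gaps makes $H^0\Gamma T'$ an
$\OO$-algebra. In particular let
$$T_Y=T*K\langle Y\rangle=\bigoplus_mT^{\ot|m|+1},$$
where the variables have degree zero and $\theta(y)=0$. Then $H^0\Gamma T_Y$ is the
free $\OO$-algebra $F(Y)$.

\begin{Le}\label{amitsur} One has $Z(\OO)=H^0(C^+)$ and $H^1(\OO)\cong H^1(C)$.
Under the second isomorphism the class of $c$ corresponds to that of
$w_c=h_c\ot1-1\ot h_c$.
\end{Le}

{\it Proof}. The complex $\OO(0)\to\OO(1)\to\OO(2)$, which defines $Z(\OO)$ and
$\Der(\OO)$, is obtained by applying $H^0\Gamma$ to the Amitsur complex
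$T\to T^{\ot2}\to T^{\ot3}$. The two maps of the latter have kernels $K$ and $T/K$.
By left exactness, $Z(\OO)=H^0\Gamma K$ and $\Der(\OO)=H^0\Gamma(T/K)$. Now use the
long exact sequence of $0\to K\to T\to T/K\to0$, the equality $H^1\Gamma T=0$, and
$dh_c=1\ot c$ in $\Gamma T$. \qed

\subsection{Comparison of the classes}

Take $Y$ as in Section 3 and put $B=\Gamma T_Y$. Then $H^0B=F$, and $H^iB=0$ for
$i<0$ and for $i=1$. The brace algebra $C$ acts on $B$. We transfer the low degree
part of this action to $F$.

\begin{Pro}\label{descent} Every morphism $\Xi(\X)\to\BB C$ gives rise to a
morphism $\Xi(\X)\to\BB C^*(F,F)$. On cohomology the linear part of the second is
that of the first, followed by $H^0(C)\subset Z(\OO)=Z(F)$ and, up to sign, by
$H^1(C)\cong H^1(\OO)\subset H^1(F,F)$.
\end{Pro}

{\it Proof}. Let $B'\subset B$ consist of the elements of negative degree and the
cocycles of degree zero. Let $J$ be the kernel of the quasi-isomorphism $B'\to F$.
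Consider the cochains in $E=C^*(B,B)$ which send arguments from $B'$ to $B'$, and
to $J$ when one of these arguments lies in $J$. They form a brace subalgebra $E'$,
and there is a brace morphism $\rho:E'\to C^*(F,F)$.

In arity $n$, before the shift by $n$, the quotient $E/E'$ is an extension of
$\Hom(B'^{\ot n},B/B')$ by $\Hom(J_n,F)$. Here $J_n$ is the kernel of
$B'^{\ot n}\to F^{\ot n}$, which is acyclic. The cohomology of $B/B'$ lies in
degrees at least $2$. The filtration by arity is complete, so $H^i(E/E')=0$ for
$i\le1$.

Let $Q$ be the brace algebra of all paths $q\in E\ot K[t,dt]$ with $q(0)\in E'$.
Evaluation at $0$ is a quasi-isomorphism $Q\to E'$. Evaluation at $1$ is a
surjection $Q\to E$, whose kernel $N$ is quasi-isomorphic to $(E/E')[-1]$. Thus
$H^iN=0$ for $i\le2$.

By Lemma \ref{act} we have a morphism $\Xi(\X)\to\BB E$. We lift it to $\BB Q$ by
induction on the number $n$ of letters. Let $\Xi_n$ be the complex of monomials
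with $n$ letters, graded so that the components of a morphism have degree zero. The
obstruction at the $n$-th step lies in $H^1\Hom(\Xi_n,N)$. This group vanishes,
because $\Xi_n$ lies in degrees at most $1$. Composing the lift with $Q\to E'$ and
with $\rho$ gives the required morphism.

It remains to compute the maps $H^i(C)\to H^i(E)\cong H^i(E')\to H^i(F,F)$ for
$i=0,1$. For a cocycle $a\in C^0$, the cochain $\tilde a$ lies in $E'$ and
$\rho(\tilde a)$ is the class of $1\ot a$. This settles $i=0$.

Let $c\in C^1$ be a cocycle. Since $\tilde c_0=dh_c$, we may correct $\tilde c$ by
the coboundary of $h_c$ to obtain a cocycle $\psi$ with
$$\psi_0=0,\qquad\psi_1=\tilde c_1\pm[h_c,-].$$
Now $\psi_1$ is a chain map, and $\psi_n$ has negative degree for $n\ge2$. So
$\psi\in E'$, and $\rho(\psi)$ is the derivation $D_c=H^0(\psi_1)$. The same formula
defines $D_c$ on $H^0\Gamma T'$ for every algebra $T'$ under $T$, naturally in $T'$.

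We claim that $D_c=\pm w_c$ on $F$. Let $s\in B^0$ be a cocycle. Adjoin freely to
$T_Y$ an element $y$ of degree $0$ and an element $v$ of degree $-1$, with
$$(d+\theta)y=0,\qquad (d+\theta)v=y\ot1-s,$$
and call the resulting algebra $T'$. Filter it by the number of new letters. Each
quotient after the first has a contractible tensor factor $Kv\to Ky$. Hence
$F\to H^0\Gamma T'$ is an isomorphism of $\OO$-algebras, and it sends the class of
$s$ to the class of $y$. By Lemma \ref{act} we have $\tilde c_1(y)=0$, so
$$D_c(y)=\pm(h_cy-yh_c)=\pm w_c(y).$$
The claim follows, and Lemma \ref{amitsur} finishes the proof. \qed

\begin{Th}\label{main} For a datum $(A,L,\xi)$ over a field of characteristic zero
the following conditions are equivalent.

{\rm i)} It is realizable.

{\rm ii)} It is the datum of an operad with multiplication.

{\rm iii)} It is carried by a $G_\infty$-algebra $V$ with $H^iV=0$ for $i<0$.

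\noindent Conditions {\rm i)} and {\rm ii)} are equivalent over any field.
\end{Th}

{\it Proof}. The endomorphism operad and Theorem \ref{operad} give the equivalence
of i) and ii). We saw in Subsection \ref{ginf} that i) implies iii).

Assume iii). By (B) we may suppose that $V$ is a brace algebra $C$. Let $\X$ be a
crossed extension of class $\xi$ as in the definition, and form $\OO$ and $F$ as
above. By Proposition \ref{descent} and Lemma \ref{low} we get maps
$\phi^A,\phi,\beta,\gamma$ from $\X$ to $\X_F$ satisfying (\ref{w1})--(\ref{w5}).
The map $\phi^A$ is injective and $Z(F)=K\oplus\phi^A(A)$. So $e=\phi^A(1)$ is a
central idempotent and $eZ(F)=A$. The map $\phi$ identifies $L$ with
$H^1(\OO)\subset H^1(F,F)$, and $e$ acts on this space as the identity by
(\ref{w2}).

Let $S$ be the algebra of Theorem \ref{operad}. The morphisms
$\X_F\leftarrow\X_\OO\to\X_S$ are defined over $Z(F)\cong A\times K$, so they split
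into products. Taking the factors which belong to $e$, we obtain
$$\X\longrightarrow\X_{eF}\longleftarrow e\X_\OO\longrightarrow\X_{eS},$$
where the first arrow is a weak morphism. By Lemma \ref{weak}, the classes of $\X$
and of $e\X_\OO$ both equal the restriction of $o(eF)$ to $L$. The last arrow is
bijective on kernels and cokernels. Hence $eS$ has the datum $(A,L,\xi)$. \qed

\section{The canonical classes of associative algebras}

\subsection{Classes which occur}

\begin{Th}\label{occur} Over a field of characteristic zero, a datum $(A,L,\xi)$ is
realizable in each of the following cases.

{\rm i)} The class $\xi$ lies in the image of
$\alpha^3:H^3_{Rin}(L,A)\to H^3(A,L,A)$.

{\rm ii)} The $A$-module $L$ is flat.

{\rm iii)} The ring $A$ is regular noetherian and the $A$-module $L$ is finitely
generated and reflexive.
\end{Th}

{\it Proof}. In each case we verify condition iii) of Theorem \ref{main}.

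i) Let $\omega\in\Hom_A(\Lambda^3_AL,A)$ be a cocycle. Choose a surjection
$\pi:P\to L$ with $P$ free, and let $N$ be its kernel. Since $H^3_{Rin}(P,A)=0$, we
have $\pi^*\omega=d\beta$ for some $\beta\in\Hom_A(\Lambda^2_AP,A)$. Here $d$ is
the Chevalley--Eilenberg differential. Put
$$R=A\oplus N,\qquad\partial(a,n)=n,\qquad x(a,n)=(x(a)-\beta(x,n),\,[x,n]).$$
This is an action because $d\beta$ vanishes when an argument lies in $N$. It gives
a crossed extension $\X$, because $\beta$ is alternating and $N$ has zero anchor.

To find the class of $\X$, choose a $K$-linear section $p$ of $\pi$ and put
$t(X,Y)=[pX,pY]-p[X,Y]$ and $s(a,X)=a\,pX-p(aX)$. These lie in $N\subset R$. The
cocycle $(f,g,h)$ of \cite[proof of Theorem 3.1]{CLP} is obtained by lifting three
identities of $P$ to $R$ by means of $t$ and $s$. They are the Jacobi identity for
$pX,pY,pZ$, the Leibniz expansion of $[a\,pX,b\,pY]$, and $a(b\,pX)=(ab)pX$. Only
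the terms in which $P$ acts on $R$ have a component in $A$. They give $h=0$ and
\begin{align*}
f(X,Y,Z)&=-\textstyle\sum_{\rm cyclic}\beta(pX,t(Y,Z))
=(d(p^*\beta)-\omega)(X,Y,Z),\\
g(a,b,X,Y)&=ab\,\beta(pX,pY)-\beta(p(aX),p(bY)).
\end{align*}
So $(f,g,h)$ is the coboundary of $p^*\beta$ minus $(\omega,0,0)$. Up to sign, the
class of $\X$ is therefore $\alpha^3[\omega]$. As $\omega$ varies we obtain the whole
image of $\alpha^3$.

Let $V=\Lambda_AL$, with zero differential, the exterior product and the Schouten
bracket. Add a ternary bracket $l_3$ of degree $-3$, which is a derivation in each
argument, vanishes when an argument lies in $A$, and equals $\pm\omega$ on $L$. The
left sides of the $L_\infty$ identities are multiderivations, so the identities may
be checked on $A$ and $L$. There they reduce to the Lie--Rinehart axioms and to
$d\omega=0$.

Commutative algebras with an $L_\infty$-structure by multiderivations are governed
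by the operad ${\rm Com}\circ L_\infty$, with the brackets suitably shifted. It maps
onto the Gerstenhaber operad by a quasi-isomorphism. So the evident map from
$G_\infty$ to this operad in arities at most $3$ extends to all arities. Thus $V$ is
a $G_\infty$-algebra in which the first two operations (\ref{tern}) are zero.

Take $\phi^A={\rm id}$, $\phi(a,n)=a$, $\phi=\pi$ on $P$, $\gamma=0$ and the given
$\beta$. For the appropriate sign of $l_3$, all conditions of Lemma \ref{low} hold.
Hence $V$ carries the datum of $\X$.

ii) Represent $\xi$ by $\X=(R\to P)$ with $P$ free. Let $c\in R$ be the image of
$1\in A$. It is a cocycle of $G(\X)$ whose brackets vanish. Hence
$$\bar G=G(\X)/(c-1)$$
is a dg Gerstenhaber algebra in nonnegative degrees. The quotient map gives a
morphism $\Xi(\X)\to\BB\bar G$, for which $\phi$ and $\phi^A$ agree on $A$.

The module $N=\partial R$ is flat. So $0\to A\to R\to N\to0$ and
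$0\to N\to P\to L\to0$ are filtered colimits of split sequences. Filter $\bar G$ by
the number of factors from $R\oplus P$. The $n$-th quotient is then the Koszul
complex
$$\Sym_A^nN\to\Sym_A^{n-1}N\ot_AP\to\dots\to\Lambda^n_AP,$$
whose only cohomology is $\Lambda^n_AL$, in degree $n$. Therefore $H^0\bar G=A$ and
$H^1\bar G=L$, and $\bar G$ carries the datum.

iii) Define $\bar G$ as in ii), and let $U\subset{\rm Spec}\,A$ be the open set where
$L$ is locally free. Its complement has codimension at least three. Hence the
structure sheaf $\tilde A$ satisfies $H^0(U,\tilde A)=A$ and $H^1(U,\tilde A)=0$, and
reflexivity gives $H^0(U,\tilde L)=L$. Cover $U$ by finitely many principal open
sets. Let $V$ be the Thom--Sullivan totalization of the \v Cech diagram of
localizations of $\bar G$. It is a dg Gerstenhaber algebra in nonnegative degrees, it
receives a morphism from $\bar G$, and it computes the hypercohomology of $\bar G$ on
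$U$.

By ii), the cohomology sheaves of $\bar G$ on $U$ in degrees $0$ and $1$ are
$\tilde A$ and $\tilde L$. So $H^0V=A$, and $H^1V\to H^0(U,\tilde L)=L$ is injective.
The composite $L\to H^1V\to L$ is the identity. Thus $V$ carries the datum. \qed

\begin{Co} Let $K$ have characteristic zero.

{\rm i)} For every Lie--Rinehart algebra $L$ over any commutative algebra $A$ there is
an associative algebra $S$ with $Z(S)=A$, $H^1(S,S)=L$ and $o(S)=0$.

{\rm ii)} For every Lie algebra $\mathfrak g$, every class in
$H^3_{Lie}(\mathfrak g,K)$ is the canonical class of an algebra $S$ with $Z(S)=K$ and
$H^1(S,S)=\mathfrak g$.

{\rm iii)} For every smooth algebra $A$, every class in $H^3_{dR}(A)$ is the canonical
class of an algebra $S$ with $Z(S)=A$ and $H^1(S,S)=\Der(A)$.
\end{Co}

\begin{Ex}{\rm Canonical classes need not come from Rinehart cohomology. Let
$A=K[x_1,\dots,x_4]$ and let $L$ be the second syzygy module of $K$, which is
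reflexive. The Koszul complex gives an exact sequence
$$0\to A\to A^4\to A^6\to L\to0.$$
With zero brackets and actions it is a crossed extension, and its class is realizable
by Theorem \ref{occur} iii). Its Yoneda class in $\Ext^2_A(L,A)=\Ext^4_A(K,A)$ is
nonzero. But the Yoneda class is constant on components of the category of crossed
extensions, and it vanishes for the extensions in the proof of Theorem \ref{occur} i).}
\end{Ex}

\subsection{Classes which do not occur}

\begin{Th}\label{never} Suppose that ${\rm char}\,K\ne2$, and that $a\in A$ is neither
a unit nor a zero divisor. Let $L=(A/aA)^2$, with zero bracket and zero anchor. Then
$(A,L,\xi)$ is not realizable for some $\xi\in H^3(A,L,A)$.

In particular, for a domain $A$ over a field of characteristic zero, all data
$(A,L,\xi)$ are realizable if and only if $A$ is a field.
\end{Th}

{\it Proof}. Let $e_1,e_2$ be the standard generators of $L$. In a crossed extension
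of $L$ by $A$, choose lifts $x_1,x_2\in P$ of them. Choose $r,t\in R$ with
$\partial r=ax_2$ and $\partial t=[x_1,x_2]$. Then
$$\kappa=x_1(r)-at$$
lies in $\ker\partial=A$. Its residue modulo $a$ does not depend on $r$ and $t$. If
$x_1$ is changed by $\partial u$, we may replace $t$ by $t-x_2(u)$. If $x_2$ is changed
by $\partial u$, we may replace $r$ by $r+au$ and $t$ by $t+x_1(u)$. In both cases
$\kappa$ is unchanged. So the residue of $\kappa$ depends only on the class of the
extension.

The value $\kappa=1$ is attained. Take $P=Ax_1\oplus Ax_2$ with zero bracket and zero
anchor, and $R=A\oplus Ar_1\oplus Ar_2$ with $\partial r_i=ax_i$. Let
$x_1(r_2)=1=-x_2(r_1)$ and $x_i(r_i)=0$. Call the class of this extension $\xi$.

Suppose that $S$ realizes $(A,L,\xi)$. Then there are $A$-linear derivations $D_1,D_2$
representing $e_1,e_2$, and elements $r,t\in S$, with
$$aD_2=\ad(r),\qquad[D_1,D_2]=\ad(t),\qquad D_1(r)=\kappa+at,$$
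where $\kappa\in1+aA$. Put $\Theta(y)=rD_2(y)+D_2(y)r$. We have
$$\Theta(yz)-\Theta(y)z-y\Theta(z)=[r,y]D_2(z)-D_2(y)[r,z]=0,$$
so $\Theta$ is a derivation. Moreover
\begin{align*}
[D_1,\Theta](y)&=D_1(r)D_2(y)+D_2(y)D_1(r)+r[t,y]+[t,y]r\\
&=2\kappa D_2(y)+[rt+tr,\,y].
\end{align*}
Hence the bracket of $e_1$ with the class of $\Theta$ is $2e_2\ne0$. This is impossible,
since $L$ is abelian. The last assertion follows by combining this with Theorem
\ref{occur} ii). \qed

\subsection{A monomial algebra}

The paper \cite{CLP} closes by suggesting that the image $o'(S)$ of $o(S)$ in
$H^3_{Lie}(H^1(S,S),A)$ could be computed from the work of Strametz on monomial
algebras \cite{St}. The class can be nonzero already for such an algebra.

\begin{Pro} Over every field there is a monomial algebra $S$ of dimension seven with
$o'(S)\ne0$.
\end{Pro}

{\it Proof}. Let $B=K[u,z]/(u,z)^2$ act on $M=K^3$, with $u$ acting as the matrix unit
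$E_{13}$ and $z$ as zero. Put
$$S=\begin{pmatrix}B&M\\0&K\end{pmatrix}.$$
This algebra is given by a quiver with two vertices, the loops $u,z$ and two arrows
$m_2,m_3$. Its relations set to zero all paths of length two except $um_3$. Its center
is $A=K\oplus Kz$.

Let $D_1$ and $D_2$ vanish on the diagonal and act on $M$ as $E_{12}$ and $E_{23}$. Let
$D_3$ send $u$ to $z$ and kill the other paths. These are derivations, they vanish on
$A$, and
$$[D_1,D_2]=\ad(u),\qquad[D_1,D_3]=[D_2,D_3]=0.$$
So they define a morphism from the abelian Lie algebra $K^3$ to $H^1(S,S)$. The pullback
of $o'(S)$ lies in $H^3_{Lie}(K^3,A)=A$, and up to sign it equals $D_3(u)=z\ne0$. \qed

\end{document}
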